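\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\newtheorem{sublemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}

\title{The K\"unneth conjecture modulo $p$: surfaces and Shimura varieties with torsion-free cohomology}
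\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We begin with the version of the K\"unneth standard conjecture that concerns us, and with what is known about it.

Let $X$ be a connected smooth projective complex variety of dimension $n$. If $A$ is a field, or if $A=\Z$ and $\HH^*(X,\Z)$ is torsion-free, the action of correspondences gives a ring isomorphism
\[
\HH^{2n}(X\times X,A)\simeq\prod_i\End_A\HH^i(X,A).
\]
We write $\pi^i=\pi^i_X$ for the identity of the $i$th factor. An integral class is \emph{algebraic} if it is a $\Z$-linear combination of classes of subvarieties, and \emph{algebraic modulo $m$} if it is congruent to an algebraic class modulo $m$.

Grothendieck conjectured that, for $A=\Q$, the $\pi^i$ are rational combinations of algebraic classes. This is true for surfaces (\cite{Kl}), and Murre proved that in this case the $\pi^i$ even lift to a decomposition of the rational Chow motive (\cite{Mu}). For curves, and so for products of curves, no denominators are needed. In connection with torsion automorphic forms, and with compact Shimura varieties especially in mind, Venkatesh asked the following (\textit{cf.}\ \cite{Su}).

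\begin{question}\label{question}
Let $p$ be a prime. Are the projectors $\pi^i\in\HH^{2n}(X\times X,\F_p)$ classes of algebraic cycles?
\end{question}

Suh showed in \cite{Su} that the answer can be negative, also for compact Shimura varieties. His obstruction is topological. It comes from the Bockstein operator, and so requires torsion in $\HH^*(X,\Z)$. He left open the geometric problem that remains when the cohomology is torsion-free. In that direction, he bounded the primes at which an abelian variety could fail, and showed that Jacobians never do.

We show that, without any torsion, the answer is negative for compact Shimura varieties, at every prime, and already in dimension two, which is the smallest possible. Throughout the paper, $p$ is a prime and $N>2$ is a power of $p$.

\begin{theorem}\label{thA}
There exists a smooth connected compact Shimura surface $X$ with the following properties.
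\begin{itemize}
\item[(a)] $\HH^*(X,\Z)$ is torsion-free.
\item[(b)] For integers $a_0,\dots,a_4$, the class $\sum a_i\pi^i$ is algebraic modulo $p$ if and only if $a_1\equiv a_2\equiv a_3\pmod p$.
\item[(c)] For an integer $m$, the class $m\pi^1$ is algebraic if and only if $N$ divides $m$.
\end{itemize}
\end{theorem}

By (b), none of $\pi^1,\pi^2,\pi^3$ is algebraic modulo $p$, and algebraic cycles cannot even separate the even part of $\HH^*(X,\F_p)$ from the odd part. The second theorem shows that no topological obstruction of any kind accounts for the phenomenon.

\begin{theorem}\label{thB}
For every $\gamma\geq 3$, there exists a smooth projective surface with properties (a), (b) and (c) that is diffeomorphic to the product of a curve of genus $\gamma$ and an elliptic curve.
\end{theorem}

In particular, every prime power is forced to occur in the denominators of Murre's decomposition, for a suitable projective structure on one fixed smooth $4$-manifold.

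Both theorems follow from a congruence for quotients of products of curves, for which we now introduce some notation. Let $G$ be a cyclic group of order $N$. Let $\OO$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $\neq p$, whose fraction field $K$ is equipped with an isomorphism $\overline K\simeq\C$. Let $B'\to B$ and $C'\to C$ be \'etale $G$-covers of smooth projective geometrically connected curves of positive genus over $K$. We use the same letters for the associated complex curves, and put
\[
X=(B'\times C')/G,
\]
where $G$ acts diagonally. We say that the two covers satisfy condition (D) if
\begin{itemize}
\item[(i)] $B'\to B$ extends to an \'etale $G$-cover $\mathscr B'\to\mathscr B$ of smooth projective curves over $\OO$;
\item[(ii)] $C'\to C$ extends to an \'etale $G$-cover $\mathscr C'\to\mathscr C$ of flat projective curves over $\OO$, and every irreducible component of $\mathscr C_k$ is rational;
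\item[(iii)] for the ring of integers $\Lambda$ of some finite extension of $\Q_p$, there is a $G$-equivariant idempotent $e$ of $H=\HH^1(B',\Lambda)$ such that $eH$ has rank $>2$, and such that $ere$ commutes with $G$ for every endomorphism $r$ of the Jacobian of $\mathscr B'_k$.
\end{itemize}
In (iii), $r$ acts on $H$ through the specialization isomorphism $H\simeq\HH^1_{\text{\'et}}(\mathscr B'_k,\Lambda)$.

\begin{theorem}\label{thC}
Assume that condition (D) holds. If $\sum a_i\pi^i_X$ is algebraic modulo $N$, then
\[
a_1-2a_2+a_3\equiv 0\pmod N.
\]
\end{theorem}

The statement makes sense because $\HH^*(X,\Z)$ is torsion-free (Lemma \ref{topology}).

\begin{remark}
Obstructing integral cycles by specialization is an idea of Koll\'ar (\cite{Ko}), used in mixed characteristic by Hassett--Tschinkel and Totaro (\cite{To}). The closest precedent for our argument is the work of Benoist and Ottem \cite{BO} on the product of an Enriques surface and an elliptic curve. They use the fact that an \'etale cover of a degenerating elliptic curve becomes trivial on the normalization of the limit; see also \cite{CT}, where this is related to an earlier argument of Gabber. Their examples depend on torsion in the cohomology of the surface. Here we apply the same fact to a twisted product, and the place of torsion is taken by condition (iii). For Shimura curves we verify (iii) with an idempotent of the Hecke algebra, at an auxiliary prime of the kind used by Taylor and Wiles (\cite{TW}).
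\end{remark}

\begin{remark}
Condition (iii) cannot be omitted. Suppose that $B$ is hyperelliptic and that $C$ has genus one. A lift of the hyperelliptic involution to $B'$ and the involution $-1$ of $C'$ both act on $G$ by inversion. Together they define an automorphism of $X$ that acts by $(-1)^i$ on $\HH^i(X,\Z)$. So $2(\pi^1+\pi^3)$ is algebraic in this case.
\end{remark}

The last section contains consequences in higher dimension, including one for the integral Hodge conjecture.

\section{Reduction to Theorem \ref{thC}}

We first describe the topology of $X$, and show that Theorem \ref{thC} gives (a), (b) and (c) whenever (D) holds. We then construct covers satisfying (D), starting from very general curves and from Shimura curves.

\subsection{Cyclic covers of curves}\label{covers}

Let $Y'\to Y$ be a connected unramified $G$-cover of a closed oriented surface of genus $\gamma\geq1$, and let $\sigma$ generate $G$. The group $\mathrm{Sp}_{2\gamma}(\Z)$ acts transitively on the surjections $\Z^{2\gamma}\to G$. So we can choose a standard system of curves $\alpha_1,\beta_1,\dots,\alpha_\gamma,\beta_\gamma$ on $Y$ such that the monodromy is $\sigma$ along $\alpha_1$ and is trivial along the others.

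\begin{sublemma}\label{topology}
\begin{itemize}
\item[(1)] $\HH^1(Y',\Z)\simeq\HH_1(Y',\Z)\simeq\Z^2\oplus\Z[G]^{2\gamma-2}$ as $G$-modules, where $G$ acts trivially on $\Z^2$. Lifts of the $\alpha_i,\beta_i$ with $i\geq2$ form a basis of the free summand.
\item[(2)] If $Y'_1,\dots,Y'_s$ are such covers, then $(Y'_1\times\dots\times Y'_s)/G$ has torsion-free integral cohomology.
\end{itemize}
\end{sublemma}

\begin{proof}
Give $Y$ the usual cell structure, with one vertex, $2\gamma$ edges and one face attached along $\prod[\alpha_i,\beta_i]$, and lift it to $Y'$. For $i\geq2$, the lifts of $\alpha_i$ and $\beta_i$ are closed, and their contributions to the boundary of each face cancel. So we have an isomorphism of complexes of $\Z[G]$-modules
\[
C_*(Y')\simeq C_*(T)\oplus\Z[G]^{2\gamma-2}[1],
\]
where $T$ is a $2$-torus on which $G$ acts freely by translations. This and Poincar\'e duality give (1).

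The chain complex of the quotient in (2) is the complex of coinvariants of $\bigotimes_jC_*(Y'_j)$. Expand the tensor product. One summand gives the chain complex of the torus $T^s/G$. The rest is a sum of complexes $(\Z[G]\otimes L)_G\simeq L$, where $L$ is a shift of a tensor product of copies of $C_*(T)$ and of free abelian groups. All these complexes have torsion-free homology.
\end{proof}

\subsection{From the congruence to the projectors}

\begin{sublemma}\label{deduction}
Assume Theorem \ref{thC}. If (D) holds, then $X$ has properties (a), (b) and (c).
\end{sublemma}

\begin{proof}
Property (a) is Lemma \ref{topology}. Let $\kappa:B'\times C'\to X$ be the quotient map. The class $(\kappa\times\kappa)_*\pi^1_{B'\times C'}$ is algebraic, and it acts as $\kappa_*\pi^1\kappa^*=N\pi^1_X$. Together with Theorem \ref{thC}, this gives (c).

The classes $\pi^0$, $\pi^4$ and $\sum\pi^i$ are algebraic, so the condition in (b) is sufficient. Conversely, suppose that $z=\sum a_i\pi^i$ is algebraic modulo $p$ and that $a_1,a_2,a_3$ are not all congruent. Then one of them, say $a_j$, differs modulo $p$ from the other two. Algebraic correspondences form a ring, and $\pi^j\equiv(\pi^1+\pi^2+\pi^3)P(z)$ modulo $p$ for some $P\in\Z[x]$. So there is an algebraic class of the form $\pi^j+pw$. As $\pi^j$ is a central idempotent,
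\[
(\pi^j+pw)^N\equiv\pi^j\pmod N.
\]
Hence $\pi^j$ is algebraic modulo $N$. By Theorem \ref{thC}, $N$ divides $1$ or $2$, which we have excluded.
\end{proof}

\subsection{Proof of Theorem \ref{thB} modulo Theorem \ref{thC}}

We need the following fact. It uses only a small part of the monodromy of cyclic covers, which was determined by Looijenga (\cite{Lo}), and we prove it directly. Let $Y'\to Y$ be as in \ref{covers}, with $\gamma\geq3$, and let $x_2,x_3\in\HH_1(Y',\Z)$ be the classes of lifts of $\alpha_2,\alpha_3$.

\begin{sublemma}\label{general}
For a very general complex structure on $Y$, every endomorphism of the Jacobian of $Y'$ preserves $\Q[G]x_2$ and acts on it $G$-linearly.
\end{sublemma}

\begin{proof}
An endomorphism of $\HH_1(Y',\Z)$ respects the Hodge structure along a closed analytic subset of the Teichm\"uller space of $Y$. Choose a point outside the countably many proper subsets that arise in this way. The endomorphism ring $R$ of the Jacobian then consists of the endomorphisms that respect the Hodge structure at every point.

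Let $c$ be a simple closed curve on $Y$ with trivial monodromy, and let $x$ be the class of one of its lifts. The Dehn twist along $c$ lifts to $Y'$, and the lift acts on homology by $1+n_c$, where
\[
n_c(y)=\sum_{g\in G}\langle y,gx\rangle\,gx,\qquad n_c^2=0.
\]
Conjugation by $1+n_c$ preserves $R$ and its positive definite Rosati form, so it acts on $R$ with finite order. Hence $R$ commutes with $n_c$. The image of $n_c$ on rational homology is $\Q[G]x$. Indeed, the vectors $(\langle y,gx\rangle)_g$ fill out the orthogonal complement in $\Q^G$, for the standard inner product, of the space of linear relations between the $gx$. So $R$ preserves $\Q[G]x$.

Take an arc from $\alpha_2$ to $\alpha_3$ that crosses $\alpha_1$ once. Its images under the powers of the Dehn twist along $\alpha_1$ have all possible monodromies. The band sums of $\alpha_2$ and $\alpha_3$ along these arcs are simple closed curves with trivial monodromy. For each $g\in G$, one of them has a lift of class $x_2\pm gx_3$.

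Let $r\in R$. It preserves $\Q[G]x_2$ and $\Q[G]x_3$, so there are $\Q$-linear endomorphisms $r_2,r_3$ of $\Q[G]$ with $r(yx_i)=r_i(y)x_i$. It also preserves $\Q[G](x_2\pm gx_3)$, which means that $r_3(gy)=g\,r_2(y)$ for all $g$ and $y$. Taking $g=1$ gives $r_2=r_3$, and so $r_2$ is $G$-linear.
\end{proof}

Now let $\OO=\C[[s]]$, and choose any isomorphism $\overline K\simeq\C$. Let $\mathscr B'\to\mathscr B$ be the constant family given by a cover as in Lemma \ref{general}. Then (i) holds. Condition (iii) holds with $\Lambda=\Z_p$ and with $e$ a $G$-equivariant projector onto the direct summand $\Z_p[G]x_2$, whose rank is $N>2$.

Let $\mathscr C$ be the plane cubic $y^2=x^3+x^2+s$. Its special fibre is a nodal cubic, and has a connected \'etale $G$-cover by a cycle of $N$ projective lines. As $\OO$ is complete, this cover lifts to an \'etale $G$-cover $\mathscr C'\to\mathscr C$. The generic fibre of $\mathscr C'$ is geometrically connected, because the special fibre is connected and reduced. So (ii) holds, and Lemma \ref{deduction} applies.

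Finally, $C'$ has genus one and $G$ acts on it by translations. So $X\to B$ is a principal bundle under a $2$-torus, induced from a finite subgroup. Its Chern class in $\HH^2(B,\Z^2)$ is torsion, hence zero, and $X$ is diffeomorphic to $B\times C'$. \qed

\subsection{Shimura curves}\label{shimura}

Let $d$ be a product of two distinct primes different from $5$, and let $D$ be the indefinite quaternion algebra over $\Q$ of discriminant $d$. Let $\ell\nmid5d$ be a prime with $\ell\equiv1\pmod N$, and fix a surjection $(\Z/\ell)^\times\to G$. We denote by $Y_d$ the Shimura curve of $D$ of level $\Gamma_1(5)\cap\Gamma_0(\ell)$. The curve of level $\Gamma_1(5\ell)$ is a Galois cover of $Y_d$ with group $(\Z/\ell)^\times$, and we denote by $Y'_d$ the intermediate cover with group $G$. We use the following standard facts.
\begin{itemize}
\item The groups $\Gamma_1(5)$ are torsion-free, and $Y_d,Y'_d$ are smooth projective geometrically connected curves over $\Q$. Their moduli interpretation gives an \'etale $G$-cover of flat projective models over $\Z[1/5\ell]$, which are smooth over $\Z[1/5d\ell]$ (\cite{Bu}; \cite{BC}, part III).
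\item At a prime dividing $d$, all the components of the geometric special fibre are rational, by the theorem of \v Cerednik and Drinfeld (\cite{Dr}, \cite{BC}).
\item The holomorphic differentials on $Y'_d$ form the same Hecke module as the cusp forms of weight $2$ on $\Gamma_0(d)\cap\Gamma_1(5\ell)$ that are new at the primes dividing $d$ and whose character at $\ell$ factors through $G$ (\cite{JL}).
\end{itemize}

We will take $B'\to B$ to be $Y'_{91}\to Y_{91}$. To choose $\ell$, consider the elliptic curve $y^2+y=x^3+x$. It has discriminant $-91$, so it is semistable of conductor $91$. Let $f$ be the associated newform, and $\bar\rho:\Gal(\overline\Q/\Q)\to\GL_2(\F_p)$ the representation on the $p$-torsion. The curve has $5$, $4$ and $9$ points over $\F_2$, $\F_3$ and $\F_5$. If $\bar\rho$ were not surjective, then, the discriminant being squarefree, $p$ would divide the number of points over $\F_q$ for every prime $q\nmid91p$ (\cite{Se}, \S5.4). So $\bar\rho$ is surjective.

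The image of $\Gal(\overline\Q/\Q(\zeta_N))$ therefore contains the commutator subgroup of $\GL_2(\F_p)$. That subgroup contains an element with distinct eigenvalues, of order $4$ if $p$ is odd and of order $3$ if $p=2$. By Chebotarev's theorem, we can fix a prime $\ell\nmid5\cdot91$, with $\ell\equiv1\pmod N$, such that the roots $\alpha,\beta\in\overline\Q_p$ of $x^2-a_\ell(f)x+\ell$ have distinct reductions $\bar\alpha,\bar\beta$.

Let $\T\subset\End_\Lambda(H)$ be the commutative $\Lambda$-algebra generated by $U_\ell$ and by the operators $T_q$ and $\langle q\rangle$ for primes $q\nmid5\cdot91\ell p$. We take $\Lambda$ large enough to contain all their eigenvalues. The algebra $\T$ contains the image of $G$, and it is a finite product of local rings. Let $\lambda_0:\T\to\Lambda$ be the system of eigenvalues of $f$ for which $\lambda_0(U_\ell)=\alpha$, and let $e\in\T$ be the idempotent of the local factor to which $\lambda_0$ belongs.

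Each of the two $\ell$-stabilizations of $f$ occurs twice among the holomorphic differentials on $B'$, because $f$ is old at $5$. They are exchanged by complex conjugation. So $\lambda_0$ occurs four times in $H\otimes\overline\Q_p$, and
\begin{equation}\label{rank}
\operatorname{rank}eH\geq4.
\end{equation}

Let $\Sigma$ be the finite set of systems of eigenvalues of $\T$ on $eH$. Each $\lambda\in\Sigma$ has the same reduction as $\lambda_0$. It comes from a newform, and we write $\rho_\lambda$ for the associated representation over $\overline\Q_p$ and $\chi_\lambda$ for the $\ell$-part of the character of the newform. The reduction of $\rho_\lambda$ is $\bar\rho$. The character by which $G$ acts on the generalized $\lambda$-eigenspace determines $\chi_\lambda$, and conversely.

\begin{sublemma}\label{twist}
If $\lambda,\lambda'\in\Sigma$ and $\rho_{\lambda'}\simeq\rho_\lambda\otimes\psi$ for a character $\psi$, then $\chi_\lambda=\chi_{\lambda'}$.
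\end{sublemma}

\begin{proof}
We have $\bar\rho\simeq\bar\rho\otimes\bar\psi$, and we claim that $\bar\psi=1$. If $p=2$, this follows from $\bar\psi^2=1$. If $p$ is odd, note that $\bar\psi$ is trivial on every element where $\bar\rho$ has nonzero trace. So it factors through $\GL_2(\F_p)$, hence through the determinant, and every determinant is attained by a matrix of trace $1$.

By local-global compatibility (\cite{Ca2}), the semisimplification of the restriction of $\rho_\lambda$ to a decomposition group at $\ell$ is $\mu_1\oplus\mu_2$, where $\mu_1$ is unramified, $\mu_1(\Frob_\ell)=\lambda(U_\ell)$, and $\mu_2$ is given on inertia by $\chi_\lambda$. This holds whether the newform is unramified, special or a ramified principal series at $\ell$. The reductions of $\mu_1$ and $\mu_2$ are the unramified characters sending $\Frob_\ell$ to $\bar\alpha$ and $\bar\beta$ respectively. The same holds for the characters $\mu'_1,\mu'_2$ attached to $\lambda'$.

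Now $\{\mu'_1,\mu'_2\}=\{\mu_1\psi,\mu_2\psi\}$. As $\bar\psi=1$ and $\bar\alpha\neq\bar\beta$, we must have $\mu'_1=\mu_1\psi$ and $\mu'_2=\mu_2\psi$. The first equality shows that $\psi$ is unramified at $\ell$, and the second then gives $\chi_\lambda=\chi_{\lambda'}$.
\end{proof}

\begin{sublemma}\label{prime}
There are infinitely many primes $v$ such that, whenever $\lambda,\lambda'\in\Sigma$ and $\chi_\lambda\neq\chi_{\lambda'}$, no quotient of an eigenvalue of $\rho_\lambda(\Frob_v)$ by an eigenvalue of $\rho_{\lambda'}(\Frob_v)$ is a root of unity.
\end{sublemma}

\begin{proof}
These quotients have bounded degree over $\Q$. So there is an integer $m$, independent of $v$, such that those which are roots of unity have order dividing $m$.

Let $M$ be the Zariski closure of the image of $\bigoplus_{\lambda\in\Sigma}\rho_\lambda$, and $M^\circ$ its identity component. Our newforms are special at $7$, so they do not have complex multiplication, and the image of $M^\circ$ in each factor contains $\SL_2$ (\cite{Ri}). Suppose that $\chi_\lambda\neq\chi_{\lambda'}$. By Goursat's lemma, the image of $M^\circ$ in the corresponding group $\mathrm{PGL}_2\times\mathrm{PGL}_2$ is either the whole group or the graph of an inner automorphism. Such a graph is its own normalizer, so in the second case it would contain the image of $M$. Then $\rho_{\lambda'}$ would be a twist of $\rho_\lambda$, contrary to Lemma \ref{twist}. So the image of $M^\circ$ in $\GL_2\times\GL_2$ contains $\SL_2\times\SL_2$.

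Consider the condition on $x\in M$ that the components of $x^m$ at $\lambda$ and $\lambda'$ have no common eigenvalue. It is Zariski open and invariant under conjugation, and we have just seen that it holds somewhere on $M^\circ$. As $M^\circ$ is irreducible, these finitely many conditions hold simultaneously on a nonempty open subset of $M$. We conclude by Chebotarev's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thA} modulo Theorem \ref{thC}}

Choose $v\nmid5\cdot91\ell p$ as in Lemma \ref{prime}. Let $\OO$ be the ring of Witt vectors of $k=\overline\F_v$, and choose an isomorphism $\overline K\simeq\C$. We take
\[
(B'\to B)=(Y'_{91}\to Y_{91}),\qquad (C'\to C)=(Y'_{7v}\to Y_{7v}),
\]
with the same prime $\ell$ for both. Conditions (i) and (ii) are among the facts recalled in \ref{shimura}.

We check (iii) for the Hecke idempotent $e$. The condition on the rank is (\ref{rank}). Let $\Phi$ be the Frobenius endomorphism of the Jacobian of $B'$ over $\F_v$. By the Eichler--Shimura relation (\cite{Ca1}), its eigenvalues on the generalized $\lambda$-eigenspace of $H\otimes\overline\Q_p$ are eigenvalues of $\rho_\lambda(\Frob_v)$, up to roots of unity that depend on normalizations. Let $r$ be an endomorphism of the Jacobian over $k$. It is defined over a finite field, so some power $\Phi^a$ with $a\geq1$ commutes with $r$, as well as with $e$ and $G$. By the choice of $v$, the spectra of $\Phi^a$ on the different $G$-isotypic components of $eH\otimes\overline\Q_p$ are disjoint. Hence $ere$ preserves each of these components, which means that it commutes with $G$.

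So (D) holds and Lemma \ref{deduction} applies. It remains to identify $X$. Let $D_1$ and $D_2$ be the two quaternion algebras. The level subgroups $U_1,U_2$ of $B$ and $C$ come with surjections onto $G$, whose kernels are the level subgroups of $B'$ and $C'$. So $X$ is the Shimura variety of $D_1^\times\times D_2^\times$ of level $U_1\times_GU_2$. \qed

\section{The partial trace}

In this section $B'\to B$ and $C'\to C$ are arbitrary connected \'etale $G$-covers of complex curves of positive genus. We attach to a self-correspondence of $X$ an endomorphism of $\HH^1(B',\Z)$, by taking its Lefschetz number in the direction of $C'$.

Let $W=B'\times B'$ and $V=(W\times C')/G$, with diagonal actions. Then $V$ is a smooth projective threefold. Let
\[
h:V\longrightarrow W/G,\qquad u:W\longrightarrow W/G
\]
be the projections, and define
\[
\delta:V\longrightarrow X\times X,\qquad [b_1,b_2,c]\longmapsto([b_1,c],[b_2,c]).
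\]
If $y\in\HH^4(V,\Z)$, then $u^*h_*y\in\HH^2(W,\Z)$ is a self-correspondence of $B'$. We denote by $\tau(y)$ its action on $\HH^1(B',\Z)$. This defines an additive map
\[
\tau:\HH^4(V,\Z)\longrightarrow\End\HH^1(B',\Z).
\]
Let $\nu=\sum_{g\in G}g^*\in\End\HH^1(B',\Z)$, and let $\gamma_C$ be the genus of $C$.

\begin{lemma}\label{trace}
For all integers $a_0,\dots,a_4$, we have
\[
\tau\Bigl(\delta^*\sum a_i\pi^i_X\Bigr)=(a_1-2a_2+a_3)\,\nu-N(2\gamma_C-2)\,a_2\cdot\mathrm{id}.
\]
\end{lemma}

\begin{proof}
The base change of $h$ along $u$ is the projection $W\times C'\to W$. So, for $z\in\HH^4(X\times X,\Z)$, the class $u^*h_*\delta^*z$ is obtained by restricting $(\kappa\times\kappa)^*z$ to the product of $W$ with the diagonal of $C'\times C'$, and integrating over $C'$.

The class $(\kappa\times\kappa)^*z$ acts on $\HH^*(B'\times C')$ as $\kappa^*z\kappa_*$, and $\kappa^*\kappa_*=\sum_g(g,g)^*$. So
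\[
(\kappa\times\kappa)^*\pi^i_X=\sum_{g\in G}\ \sum_{a+b=i}(\pi^a_{B'}g^*)\times(\pi^b_{C'}g^*).
\]
Only the terms with $a=1$ contribute to the action on $\HH^1(B')$, and the Lefschetz formula on $C'$ gives
\[
\tau(\delta^*\pi^i_X)=(-1)^{i-1}\sum_{g\in G}\tr\bigl(g^*\mid\HH^{i-1}(C')\bigr)\,g^*.
\]
This is $0$ for $i=0,4$ and $\nu$ for $i=1,3$. By Lemma \ref{topology}, the trace of $g$ on $\HH^1(C')$ is $2$ if $g\neq1$, and $2+N(2\gamma_C-2)$ if $g=1$. This gives the value for $i=2$.
\end{proof}

\section{Proof of Theorem \ref{thC}}\label{proof}

We keep the notation of the previous section. The main point is that, after specialization, the image in $W/G$ of any curve on $V$ is the direct image of a cycle on $W$.

\begin{proposition}\label{norm}
Assume conditions (i) and (ii). If $y\in\HH^4(V,\Z)$ is algebraic, there is an endomorphism $r$ of the Jacobian of $\mathscr B'_k$ such that
\[
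\tau(y)=\sum_{g\in G}g^*\,r\,(g^*)^{-1}\qquad\text{on }\HH^1(B',\Z_p).
\]
\end{proposition}

\begin{proof}
Let $Z$ be a $1$-cycle of class $y$ on $V_{\overline K}$. Replacing $K$ by a finite extension and the models by their base changes does not change the special fibres, so we may assume that $Z$ is defined over $K$.

Put $\mathscr W=\mathscr B'\times_\OO\mathscr B'$ and $\mathscr V=(\mathscr W\times_\OO\mathscr C')/G$. The actions are free, so the quotients commute with base change. The maps $h$ and $u$ extend to a proper map $\mathscr V\to\mathscr W/G$ and a finite \'etale map $\mathscr W\to\mathscr W/G$. Let $Z_k$ be the specialization of $Z$, a $1$-cycle on $\mathscr V_k$. Specialization of cycles needs no smoothness, and commutes with proper direct image and flat inverse image (\cite{Fu}, \S20.3). So the divisor $u^*h_*Z$ specializes to $u^*h_*Z_k$.

Let $P$ be the normalization of $(\mathscr C_k)_{\mathrm{red}}$. By (ii) it is a disjoint union of projective lines over $k$, so the pullback of the $G$-cover $\mathscr C'_k\to\mathscr C_k$ to $P$ is trivial. A trivialization gives
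\[
\mathscr V_k\times_{\mathscr C_k}P\simeq(\mathscr W_k\times G\times P)/G\simeq\mathscr W_k\times P.
\]
We get a finite map $j:\mathscr W_k\times P\to\mathscr V_k$ such that $h\circ j=u\circ\mathrm{pr}_1$.

As $k$ is algebraically closed, every point of $\mathscr C_k$, closed or not, has a preimage in $P$ with the same residue field. This property is stable under base change, so $j$ has it too. Hence every integral curve in $\mathscr V_k$ is the birational image of an integral curve in $\mathscr W_k\times P$, and $Z_k=j_*Z'$ for a cycle $Z'$ with integer coefficients. Put $\xi=\mathrm{pr}_{1*}Z'$. This is a divisor on $\mathscr W_k$, and
\[
u^*h_*Z_k=u^*u_*\xi=\sum_{g\in G}(g,g)^*\xi.
\]
The divisor $\xi$ acts on $\HH^1_{\text{\'et}}(\mathscr B'_k,\Z_p)$ through an endomorphism $r$ of the Jacobian, and the divisors $(g,g)^*\xi$ act through the $G$-conjugates of $r$. Since $\mathscr W$ is smooth and proper over $\OO$, the specialization isomorphism in cohomology is compatible with classes of divisors. The proposition follows.
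\end{proof}

\begin{proposition}\label{congruence}
Assume condition (D). If $\delta^*\sum a_i\pi^i_X\in\HH^4(V,\Z)$ is algebraic modulo $N$, then $N$ divides $a_1-2a_2+a_3$.
\end{proposition}

\begin{proof}
Let $y$ be an algebraic class congruent to the given one modulo $N$, and let $r$ be as in Proposition \ref{norm}. Both $e$ and $ere$ commute with $G$, so
\[
e\,\tau(y)\,e=\sum_{g\in G}g^*(ere)(g^*)^{-1}=N\,ere.
\]
By Lemma \ref{trace}, it follows that $(a_1-2a_2+a_3)\nu$ acts as zero on $eH/N\,eH$.

As $G$ is a $p$-group, the ring $\Lambda[G]$ is local. By Lemma \ref{topology}, $H$ is the direct sum of two copies of the trivial module $\Lambda$ and of copies of $\Lambda[G]$, and these summands are indecomposable. The Krull--Schmidt theorem holds for finitely generated $\Lambda[G]$-modules, and $eH$ has rank $>2$. So $eH$ has a direct summand isomorphic to $\Lambda[G]$. On this summand, $\nu$ sends $1$ to $\sum_gg$, and an integer multiple of $\sum_gg$ lies in $N\Lambda[G]$ only if the integer is divisible by $N$.
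\end{proof}

The inverse image by $\delta$ of a class that is algebraic modulo $N$ is algebraic modulo $N$. So Theorem \ref{thC} follows from Proposition \ref{congruence}. \qed

\section{Higher dimensions and the integral Hodge conjecture}

Property (c) says that the integral Hodge conjecture fails for the fourfold $X\times X$. The proof shows that it already fails for curves on the threefold $V$.

\begin{corollary}
There is a smooth compact Shimura threefold $V$ with torsion-free integral cohomology, and an integral Hodge class $y\in\HH^4(V,\Z)$, such that $my$ is algebraic if and only if $N$ divides $m$.
\end{corollary}

\begin{proof}
Take the covers used for Theorem \ref{thA}. Then $V$ is the Shimura variety of $D_1^\times\times D_1^\times\times D_2^\times$ of level $U_1\times_GU_1\times_GU_2$, and its cohomology is torsion-free by Lemma \ref{topology}. Let $y=\delta^*\pi^1_X$. The class $Ny$ is algebraic, so $y$ is a Hodge class, and Proposition \ref{congruence} gives the rest.
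\end{proof}

\begin{corollary}
Let $p$ be a prime. Question \ref{question} has a negative answer for a compact Shimura variety of any given dimension $n\geq2$, and for a rational variety of dimension $5$, both with torsion-free integral cohomology.
\end{corollary}

\begin{proof}
Let $X$ be as in Theorem \ref{thA}. In the first case, let $Y$ be the product of $X$ with $n-2$ copies of $B$, and put $c=0$. In the second, embed $X$ in $\mathbb P^5$, let $Y$ be the blow-up along $X$, and put $c=1$. In both cases $\HH^*(Y,\Z)$ is torsion-free, and there are integral algebraic correspondences
\[
a:\HH^*(X)\longrightarrow\HH^{*+2c}(Y),\qquad b:\HH^{*+2c}(Y)\longrightarrow\HH^*(X)
\]
with $ba=\mathrm{id}$. Then $b\,\pi_Y^{1+2c}a=\pi^1_X$, so $\pi_Y^{1+2c}$ is not algebraic modulo $p$.
\end{proof}

\begin{remark}
The Shimura surfaces of Theorem \ref{thA} are not products of curves, but their groups are products. The argument needs this, since it uses a prime at which one factor has good reduction and the other degenerates totally. It does not decide Question \ref{question} for Shimura varieties with torsion-free cohomology whose adjoint group is $\Q$-simple, nor its analogue for surfaces over the algebraic closure of a finite field.
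\end{remark}

\begin{thebibliography}{Ca2}

\bibitem[BO]{BO} O. Benoist and J. C. Ottem, \emph{Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero}, Comment. Math. Helv. 95 (2020).

\bibitem[BC]{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque 196--197 (1991).

\bibitem[Bu]{Bu} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).

\bibitem[Ca1]{Ca1} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. 59 (1986).

\bibitem[Ca2]{Ca2} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, Manuscripta Math. 160 (2019).

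\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{Coverings of $p$-adic symmetric domains}, Funct. Anal. Appl. 10 (1976).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[Ko]{Ko} J. Koll\'ar, in \emph{Trento examples}, Classification of irregular varieties, Lecture Notes in Math. 1515, Springer, 1992.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997).

\bibitem[Mu]{Mu} J. P. Murre, \emph{On the motive of an algebraic surface}, J. Reine Angew. Math. 409 (1990).

\bibitem[Ri]{Ri} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977.

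\bibitem[Se]{Se} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Su]{Su} J. Suh, \emph{Standard conjecture of K\"unneth type with torsion coefficients}, Algebra Number Theory 11 (2017), no.~7.

\bibitem[TW]{TW} R. Taylor and A. Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. 141 (1995).

\bibitem[To]{To} B. Totaro, \emph{On the integral Hodge and Tate conjectures over a number field}, Forum Math. Sigma 1 (2013).

\end{thebibliography}

\end{document}
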